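# Maximum Matching in Hierarchical Graphs in Randomised Polynomial Time, via Symbolic Matrix Sparsification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hierarchical graph is built from cells that may call earlier cells, so a short description can define a graph of exponential size. In this model, connectivity and planarity are decidable in polynomial time, whereas maximum flow is PSPACE-complete. We show that maximum matching is on the tractable side: it can be solved in randomised polynomial time, with no restriction on the cells or on the size of their interfaces. The same holds for maximum-weight matching and linear matroid parity with weights in unary.

These results follow from an algorithm for the rank of any hierarchically defined symbolic matrix in which every copy of a cell has its own variables. Such a matrix may have exponentially many independent variables. We show that in a cell with $k$ interface vertices, all but $4k^2$ of them can be replaced by constants without changing the rank in any context.

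## 1 Introduction

### 1.1 Hierarchical graphs

Large circuits and networks are usually specified by defining a component once and using it many times. Lengauer's *hierarchical graphs* [13, 14, 16] formalise this practice. A specification is a list of *cells*, each of which consists of:

1. a graph;
2. a set of distinguished vertices, its *pins*;
3. a list of *calls*, each attaching the pins of an earlier cell to vertices of this one.

Its *expansion* is obtained from the last cell by recursively replacing each call with a fresh copy of the called cell. If every cell calls its predecessor twice, then $n$ cells produce $2^{n-1}$ copies of the first.

### 1.2 The hierarchical matching problem

**Problem 1.** Given a hierarchical graph, compute the maximum size of a matching in its expansion.

Connectivity [16], minimum spanning forests [13] and planarity [14] can be handled in time polynomial in the size of the specification. Lengauer and Wagner [15] showed that tractability does not transfer from ordinary to hierarchical graphs in general. In particular, deciding whether the maximum flow exceeds a threshold becomes PSPACE-complete. So even for bipartite graphs, the usual reduction from matching to flow is of no help.

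If cells have at most $k$ pins, dynamic programming over sets of pins solves Problem 1 with a factor $2^{O(k)}$ in the running time. For unrestricted cells, the algorithm of Marathe, Hunt and Ravi [18] for a *maximal* matching gives a 2-approximation. To our knowledge, it has remained open whether the exact problem is tractable, like connectivity, or hard, like flow.

### 1.3 Contributions

We show that it is tractable.

**Main result 2** (Theorem 15 paraphrased). *For a hierarchical graph of size $s$ with edge weights in $\{1,\dots,W\}$, the maximum weight of a matching can be computed in randomised time polynomial in $s$ and $W$. The same holds for linear matroid parity.*

In particular, deciding whether a hierarchical graph has a perfect matching is in RP. We also give local access to a maximum matching, and an approximation scheme for weights in binary. Our algorithms are Monte Carlo; we do not obtain a deterministic algorithm.

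The underlying theorem concerns *Edmonds' problem* [3]: computing the rank of a matrix whose entries are affine-linear forms.

**Main result 3** (Theorem 13 paraphrased). *Edmonds' problem can be solved in randomised polynomial time for hierarchically defined matrices in which each copy of a cell has fresh variables.*

### 1.4 Idea of proof

For an ordinary graph, one substitutes random values into the Tutte matrix and computes its rank [17]. Here we cannot afford a separate value for every edge. Nor can we give all copies of a cell the same values. For example, let a cell consist of two pins and one inner vertex adjacent to both. Two calls on the same pins produce a 4-cycle. If both copies receive the same values, the two inner vertices have equal rows and the perfect matching is missed.

We therefore follow Lengauer's bottom-up method, replacing each cell by a small substitute, but we keep the substitute *symbolic*. Each call then receives its own copy of the remaining variables.

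Few variables need to remain. A cell with $k$ pins affects the rank only through a Schur complement with at most $4k^2$ entries. We keep variables that index a column basis of the Jacobian of these entries, and fix the others at random. A differentiation argument shows that this preserves the rank in *all* contexts simultaneously. These include the contexts that contain further copies of the same substitute, with the same random constants.

Several ingredients have precedents. Gaussian elimination has been used to compress Tutte matrices to a set of terminals [1, 20]. Selecting variables through a Jacobian is familiar from polynomial identity testing [2]. Small substitutes for graphs with terminals are provided by cut covering [12] and by matching-mimicking networks [4]. Koana and Wahlström [11] give randomised operations for combining linear delta-matroids, which offer another possible route to the unweighted matching case. These tools concern explicitly given inputs. Our sparsifier applies to arbitrary symbolic matrices and can be iterated through a hierarchy.

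### 1.5 Further applications of sparsification

Main result 3 applies to any quantity that is the generic rank of a locally defined matrix. Examples include the maximum number of vertex-disjoint paths between two exponentially large vertex sets, and the maximum size of a union of $q$ forests (Section 5.4).

## 2 Syntax: hierarchical matrices

*Notation.* Rows and columns are indexed by finite sets, and $M[P,Q]$ is the submatrix with rows $P$ and columns $Q$. A *symbolic matrix* over a field $K$ has entries that are affine-linear forms over $K$ in a finite set $X$ of variables. Its rank is taken over $K(X)$.

### 2.1 Hierarchies

**Definition 4** (Hierarchy). A *hierarchy* is a list of cells $1,\dots,n$. Cell $i$ has a finite set $V_i$ of vertices, a set $T_i\subseteq V_i$ of pins, and a list of calls $(j,\varphi)$, where $j<i$ and $\varphi\colon T_j\to V_i$ is injective. We require $T_n=\varnothing$.

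The expanded vertex set $\hat V_i$ consists of $V_i$ and, for every call $(j,\varphi)$, a fresh copy of $\hat V_j$ in which each pin $u$ is identified with $\varphi(u)$.

A *hierarchical graph* is a hierarchy with a graph on each $V_i$. Its expansion has vertex set $\hat V_n$ and contains the edges of all copies of all cells. Parallel edges are allowed.

### 2.2 Hierarchical matrices

**Definition 5** (Hierarchical matrix). A *hierarchical matrix* is a hierarchy together with a symbolic $V_i\times V_i$ matrix $A_i$ with integer coefficients for each cell $i$.

The $\hat V_i\times\hat V_i$ matrix $\hat A_i$ is the sum of $A_i$ and one copy of $\hat A_j$ for every call $(j,\varphi)$, all padded with zeros. The variables are renamed so that no two summands share a variable. The *expansion* is $\hat A_n$.

The *size* $s$ is the length of a binary encoding that lists all vertices, variables and calls individually. If cell $i$ has $c_i$ calls, the expansion contains at most $\prod_i(1+c_i)\le 2^s$ copies of cells. Hence $|\hat V_i|\le s2^s$ for all $i$.

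## 3 Semantics: ranks in context

A substitute for a cell must behave correctly wherever the cell is called. This section makes that requirement precise.

### 3.1 Fragments and contexts

**Definition 6** (Fragment). A *fragment* over $K$ with *boundary* $(I,J)$ is a symbolic matrix $M$ over $K$ with a set $I$ of distinguished rows and a set $J$ of distinguished columns. Its other rows and columns are *inner*. It has *spread* at most $r$ if every variable occurs in at most $r$ rows and at most $r$ columns.

**Definition 7** (Context). A *context* for $(I,J)$ is a matrix $Z$ over any extension field $L$ of $K$ whose rows include $I$ and whose columns include $J$. We write $M*Z$ for the sum of $M$ and $Z$ after padding with zeros. Here $M$ and $Z$ share no rows or columns outside the boundary, and the variables $X$ of $M$ are indeterminates over $L$. The rank of $M*Z$ is taken over $L(X)$.

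We use the same notation when the entries of $M$ are rational functions.

**Definition 8.** Let $M$ and $M'$ be fragments with the same boundary, and let $\delta\in\mathbb N$. We write $M\succeq_\delta M'$ if
$$\operatorname{rank}(M*Z)\ \ge\ \operatorname{rank}(M'*Z)+\delta$$
for every context $Z$. We write $M\simeq_\delta M'$ if equality holds for every context.

Both relations compose, with the offsets adding up.

### 3.2 Replacing fragments

Allowing contexts over extension fields makes these relations compatible with gluing.

**Lemma 9** (Replacement). *Let $M\simeq_\delta M'$. Let $N$ be a fragment whose rows and columns include the boundary of $M$, and which shares no variable with $M$ or $M'$. Give $M*N$ and $M'*N$ the boundary of $N$. Then $M*N\simeq_\delta M'*N$. The same holds for $\succeq_\delta$.*

*Proof.* Let $Z$ be a context for $N$ over $L$, and let $Y$ be the set of variables of $N$. Then $N*Z$ is a context for $M$ and $M'$ over $L(Y)$. Moreover $(M*N)*Z=M*(N*Z)$, and likewise for $M'$. ∎

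## 4 A sparsification algorithm

We now show that a fragment can be replaced by one whose size depends only on its boundary and its spread.

**Theorem 10.** *Let $M$ be a fragment over $\mathbb F_p$ with boundary $(T,T)$, where $|T|=k$. Suppose that $M$ has at most $m$ rows, at most $m$ columns and spread at most $r$, and that $p>2km$.*

*There is a randomised polynomial-time algorithm that either aborts or returns a fragment $M'$ and a number $\delta$ such that:*

1. *$M'$ has at most $4k^2$ variables and spread at most $r$;*
2. *$M'$ has at most $2k+8k^2r$ rows and at most that many columns;*
3. *$M\succeq_\delta M'$.*

*With probability at least $1-(8k^2+4)m/p$, it does not abort and $M\simeq_\delta M'$.*

The argument is organised as follows.

- **Section 4.1** removes inner rows and columns, at the price of introducing rational functions.
- **Section 4.2** identifies variables that can be fixed safely.
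- **Section 4.3** combines these steps so that the output is again affine-linear.
- **Section 4.4** iterates the result through a hierarchy.

### 4.1 Eliminating rows and columns

Let $M$ be a matrix over a field $F$, with boundary $(I,J)$, inner rows $R$ and inner columns $C$. A *frame* of $M$ consists of disjoint sets $P,P'\subseteq R$ and disjoint sets $Q,Q'\subseteq C$ such that:

- $M[P,Q]$ is a nonsingular submatrix of $M[R,C]$ of maximum order;
- $P\cup P'$ indexes a row basis of $M[R,J\cup C]$;
- $Q\cup Q'$ indexes a column basis of $M[I\cup R,C]$.

A frame is found by choosing $P$ and $Q$ and extending them to bases. Let $M^\circ$ be the submatrix with rows $I\cup P\cup P'$ and columns $J\cup Q\cup Q'$. Let
$$S=M[I\cup P',J\cup Q']-M[I\cup P',Q]\;M[P,Q]^{-1}\,M[P,J\cup Q'] \tag{1}$$
be the Schur complement of $M[P,Q]$ in $M^\circ$.

**Lemma 11.** *The matrix $S$ has at most $|I|+|J|$ rows and at most that many columns. For every context $Z$ over an extension of $F$,*
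$$\operatorname{rank}(M*Z)=\operatorname{rank}(M^\circ*Z)=|P|+\operatorname{rank}(S*Z).$$
*The second equality only requires $M[P,Q]$ to be nonsingular.*

*Proof.* We have $|P'|=\operatorname{rank}M[R,J\cup C]-\operatorname{rank}M[R,C]\le|J|$, and similarly $|Q'|\le|I|$. This gives the size bound.

The rows of $M*Z$ indexed by $R$ are those of $M$, padded with zeros. So the rows outside $P\cup P'$ among them are combinations of the rows in $P\cup P'$, and can be deleted. The corresponding relations between inner columns survive this deletion, so the inner columns outside $Q\cup Q'$ can be deleted too. This proves the first equality.

For the second, pivot on the block $M[P,Q]$ in $M^\circ*Z$. Since $Z$ contributes nothing to the rows $P$ or the columns $Q$, the resulting Schur complement is $S*Z$. ∎

### 4.2 Eliminating variables

In the next lemma, the point $a$ and the set $B$ are chosen without reference to the polynomial $H$. This is why one substitution will serve for all contexts.

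**Lemma 12.** *Let $\Phi=(\Phi_1,\dots,\Phi_N)$ be rational functions in $\mathbb F_p(X)$ with a common denominator $g$, and let $a\in\mathbb F_p^X$ satisfy $g(a)\ne0$. Suppose that the Jacobian $(\partial_x\Phi_i)_{i,x}$ has the same rank at $a$ as over $\mathbb F_p(X)$. Let $B\subseteq X$ index a column basis of the Jacobian at $a$.*

*Let $H$ be a polynomial over an extension $L$ of $\mathbb F_p$. Suppose that $f=H(\Phi)$ is nonzero and can be written as $h/g^e$, where $h\in L[X]$ has degree less than $p$. Then $f$ remains nonzero after substituting $a_x$ for every $x\notin B$.*

*Proof.* After a translation, we may assume that $a=0$.

For a nonzero polynomial $u$, let $\operatorname{ord}u$ be the least degree in the variables $X\setminus B$ of a monomial of $u$. This extends to a valuation on $L(X)$, with $\operatorname{ord}0=\infty$. A polynomial that is nonzero at the origin has order $0$. In particular $\operatorname{ord}g=0$. We must show that $\mu:=\operatorname{ord}h$ is zero.

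By the rank assumption, the columns indexed by $B$ also form a column basis of the Jacobian over $\mathbb F_p(X)$. Thus for every $y\notin B$,
$$\partial_y\Phi=\sum_{x\in B}c_{xy}\,\partial_x\Phi$$
for some rational functions $c_{xy}$. They can be computed by Cramer's rule from a minor that is nonzero at the origin, so $\operatorname{ord}c_{xy}\ge0$. The chain rule gives
$$\partial_yf=\sum_{x\in B}c_{xy}\,\partial_xf. \tag{2}$$

For any variable $z$, we have
$$\partial_zf=\frac{\partial_zh}{g^e}-\frac{e\,h\,\partial_zg}{g^{e+1}},$$
and the second term has order at least $\mu$. For $x\in B$, the polynomial $\partial_xh$ has order at least $\mu$ as well. So the right-hand side of (2) has order at least $\mu$.

Suppose that $\mu\ge1$, and let $h_\mu$ be the part of $h$ of degree $\mu$ in $X\setminus B$. Since $\mu<p$, Euler's identity gives
$$\sum_{y\notin B}y\,\partial_yh_\mu=\mu h_\mu\ne0.$$
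Hence $\partial_yh_\mu\ne0$ for some $y\notin B$. For this $y$, the left-hand side of (2) has order exactly $\mu-1$, a contradiction. ∎

### 4.3 Proof of Theorem 10

Let $X$ be the set of variables of $M$. We use the Schwartz–Zippel lemma [19]: a nonzero polynomial of degree $d$ vanishes at a uniformly random point of $\mathbb F_p^X$ with probability at most $d/p$.

*Step 1: choosing a frame.* Evaluate $M$ at a random point and compute a frame $(P,P',Q,Q')$ of the resulting constant matrix. Use these sets to define the submatrix $M^\circ$ of $M$ and the matrix $S$ in (1).

Whatever the point, $g=\det M[P,Q]$ is a nonzero polynomial and $S$ has at most $2k$ rows and columns. Each entry of $S$ is a minor of $M$ divided by $g$, and both polynomials have degree at most $m$.

If the evaluation preserves the ranks of the three submatrices in the definition of a frame, then we have found a frame of $M$ over $\mathbb F_p(X)$. In that case Lemma 11 gives $M\simeq_0M^\circ$. This fails with probability at most $3m/p$.

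*Step 2: fixing variables.* Choose an independent random point $a$, and abort if $g(a)=0$. Let $\Phi$ be the list of entries of $S$. Compute its Jacobian at $a$ by differentiating (1), using $\partial(A^{-1})=-A^{-1}(\partial A)A^{-1}$. Choose a column basis $B$, so that $|B|\le4k^2$. Let $M^\flat$ and $S^\flat$ result from $M^\circ$ and $S$ by substituting $a_x$ for all $x\notin B$.

After multiplication by $g^2$, the entries of the Jacobian are polynomials of degree at most $2m$. Their minors have degree at most $8k^2m$. So, except with probability at most $(8k^2+1)m/p$, we do not abort and the Jacobian has its generic rank at $a$. Assume that this is the case.

Let $Z$ be any context, over a field $L$. Every minor of $S*Z$ is a polynomial over $L$ of degree at most $2k$ in $\Phi$. It therefore has the form $h/g^{2k}$ with $\deg h\le2km<p$. By Lemma 12, every nonzero minor stays nonzero under the substitution. Hence
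$$\operatorname{rank}(S*Z)=\operatorname{rank}(S^\flat*Z).$$
Since $g(a)\ne0$, the block $M^\flat[P,Q]$ is nonsingular and its Schur complement in $M^\flat$ is $S^\flat$. The second equality of Lemma 11 now yields $M^\circ\simeq_0M^\flat$.

*Step 3: eliminating constant rows and columns.* Let $I$ consist of $T$ and all rows of $M^\flat$ that contain a variable. Define $J$ in the same way for columns. Then $|I|,|J|\le k+4k^2r$.

Write $M^\flat=M_0*M_1$, where $M_0$ is the constant part and the $I\times J$ matrix $M_1$ is the linear part. Apply Lemma 11 to $M_0$ with boundary $(I,J)$. This gives a constant matrix $S_0$ and a pivot block of some order $\delta$. For every context $Z$ for $(T,T)$, the matrix $M_1*Z$ is a context for $(I,J)$. Therefore
$$\operatorname{rank}(M^\flat*Z)=\delta+\operatorname{rank}(S_0*M_1*Z).$$
Return $\delta$ and $M'=S_0*M_1$, with boundary $(T,T)$.

The linear part of $M'$ is $M_1$, which proves (1). Lemma 11 bounds its dimensions by $|I|+|J|$, which proves (2). For (3), note that deleting rows and columns or fixing variables never increases a rank, and that Step 3 is always exact. Adding the failure probabilities of Steps 1 and 2 gives the stated bound. All computations are linear algebra over $\mathbb F_p$ on matrices of polynomial size. ∎

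### 4.4 Extension to the hierarchical case

**Theorem 13.** *Given a hierarchical matrix of size $s$ and $\varepsilon>0$, one can compute a number $\rho$ in time polynomial in $s$ and $\log(1/\varepsilon)$ with the following guarantees. Always $\rho\le\operatorname{rank}\hat A_n$, and equality holds with probability at least $1-\varepsilon$. Here $\hat A_n$ is regarded as a symbolic matrix over $\mathbb Q$.*

*Proof.* It suffices to achieve success probability $2/3$, since we can repeat and take the largest answer. A run that aborts returns $0$.

*Reducing modulo a prime.* Let $N\le s2^s$ be the order of $\hat A_n$. In each entry, the absolute values of the coefficients sum to at most $4^s$. So every coefficient of every minor has absolute value at most $N!\,4^{sN}\le2^{4sN}$.

Fix a nonzero coefficient of a nonzero minor of maximum order. It has at most $4sN\le2^{3s+2}$ prime divisors. Choose a uniformly random prime $p$ with $\ell=10s+20$ bits by rejection sampling. Polynomially many trials suffice to make the probability of aborting at most $1/10$.

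There are at least $2^\ell/(5\ell)$ such primes. Hence reduction modulo $p$ preserves the rank, except with probability less than $1/10$. It never increases the rank. From now on we work over $\mathbb F_p$.

*Processing the cells.* Regard $\hat A_i$ as a fragment with boundary $(T_i,T_i)$. For $i=1,\dots,n$, we compute a fragment $M_i$ and a number $\delta_i$ such that
$$\hat A_i\succeq_{\delta_i}M_i.$$
Each $M_i$ will have at most $4s^2$ variables, spread at most $s$, and at most $10s^3$ rows and columns.

To process cell $i$, start with $A_i$. For each call $(j,\varphi)$, glue in a copy of $M_j$ along $\varphi$, with fresh inner rows, inner columns and variables. Call the result $N_i$. It has spread at most $s$, at most $s+4s^3$ variables, and at most $m=11s^4$ rows and columns.

Since $p>2sm$, we may apply Theorem 10 to $N_i$. Let $(M_i,\delta)$ be the result, and put
$$\delta_i=\delta+\sum_{\text{calls }(j,\varphi)}\delta_j.$$
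Theorem 10 gives the size bounds on $M_i$. Applying Lemma 9 once for each call gives $\hat A_i\succeq_{\delta_i}M_i$. The same argument gives $\simeq_{\delta_i}$ if every application of Theorem 10 so far has succeeded.

*The answer.* Since $T_n=\varnothing$, the matrix $M_n$ is empty. Taking the empty context shows that $\delta_n\le\operatorname{rank}\hat A_n$, with equality if all applications succeeded. We return $\delta_n$.

The size bounds hold regardless of earlier failures. So the probability that some application fails is at most
$$s\,(8s^2+4)\,m/p\ \le\ 132s^7/p\ <\ 1/10.$$
The total failure probability is below $1/3$. Finally, $\delta_i\le|\hat V_i|\le s2^s$, so all numbers involved have $O(s)$ bits. ∎

## 5 Applications of sparsification

### 5.1 Matching and linear matroid parity

An instance of *weighted linear matroid parity* is a finite family of pairs $(a_e,b_e)$ of vectors in $\mathbb Z^V$, with weights $w_e\in\{1,\dots,W\}$. A set of pairs is *feasible* if all its vectors together are linearly independent over $\mathbb Q$. We write $\mathrm{OPT}$ for the maximum weight of a feasible set. Matching is the case in which an edge $uv$ is the pair of unit vectors at $u$ and $v$.

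In a *hierarchical* instance, each cell $i$ lists weighted pairs in $\mathbb Z^{V_i}$. Every copy of the cell contributes these pairs, padded with zeros, to $\mathbb Z^{\hat V_n}$.

Introduce one variable $x_e$ for each pair, and set
$$C_d=\sum_{e:\,w_e=d}x_e\,(a_eb_e^{\mathsf T}-b_ea_e^{\mathsf T}),\qquad \mathcal H=(C_{i+j-1})_{1\le i,j\le W}.$$
Thus $C_d=0$ for $d>W$.

The next lemma combines Lovász's theorem [17], which is the case $W=1$, with the classical description of the McMillan degree as a Hankel rank [8]. For bipartite graphs, a similar unfolding of weights appears in [9].

**Lemma 14.** $\operatorname{rank}\mathcal H=2\,\mathrm{OPT}$.

*Proof.* Let $F$ be the field of rational functions in the $x_e$ over $\mathbb Q$. Put $\mathcal O=F[[t^{-1}]]$, with field of fractions $E=F((t^{-1}))$. Elements of $E$ have a degree in $t$, and $\mathcal O$ consists of those of degree at most $0$.

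A skew-symmetric $V\times V$ matrix $C$ over $E$ corresponds to a bivector $\omega_C$, where $ab^{\mathsf T}-ba^{\mathsf T}$ corresponds to $a\wedge b$. Define
$$\lambda(C)=\dim_F\big((C\mathcal O^V+\mathcal O^V)/\mathcal O^V\big),\qquad \kappa(C)=\max_{j\ge0}\ \deg\omega_C^{\wedge j}.$$
The degree of a multivector is the largest degree of one of its coordinates. Both quantities are invariant under $C\mapsto UCU^{\mathsf T}$ for $U\in\mathrm{GL}_V(\mathcal O)$.

We claim that $\lambda(C)=2\kappa(C)$. If $C\neq0$, choose an entry $C_{uv}$ of maximum degree. Simultaneous row and column operations with coefficients in $\mathcal O$ clear the rows and columns $u,v$ outside their $2\times2$ block. By repeating this and rescaling by units, we bring $C$ into block-diagonal form, with a zero block and blocks
$$\begin{pmatrix}0&t^{d_i}\\-t^{d_i}&0\end{pmatrix}.$$
For this form, $\lambda=2\sum_i\max(d_i,0)$ and $\kappa=\sum_i\max(d_i,0)$, as claimed.

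Now take $C=\sum_dC_dt^d$. For $v\in F^V$ and $i,j\ge1$, the coefficient of $t^i$ in $C\,t^{1-j}v$ is $C_{i+j-1}v$. Moreover, $C$ maps $t^{-W}\mathcal O^V$ into $\mathcal O^V$. Hence $\lambda(C)=\operatorname{rank}\mathcal H$.

On the other hand,
$$\omega_C^{\wedge j}=j!\sum_{|D|=j}t^{w(D)}\prod_{e\in D}x_e\ \bigwedge_{e\in D}(a_e\wedge b_e),$$
where $D$ ranges over sets of pairs. A summand is nonzero exactly when $D$ is feasible. Distinct summands cannot cancel, as they have distinct monomials in the $x_e$. Hence $\kappa(C)=\mathrm{OPT}$. ∎

**Theorem 15.** *For a hierarchical instance of weighted linear matroid parity of size $s$, one can compute $\mathrm{OPT}$ in time polynomial in $s$, $W$ and $\log(1/\varepsilon)$. The answer is correct with probability at least $1-\varepsilon$ and is never too large. In particular, this holds for maximum-weight matching in hierarchical graphs.*

*Proof.* Replace each $V_i$ by $V_i\times\{1,\dots,W\}$, and extend the pins and calls accordingly. Let $A_i$ be the matrix $\mathcal H$ formed from the pairs listed in cell $i$.

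The matrix $\mathcal H$ of any instance is a sum of one term for each pair, and each term has its own variable. So the expansion of this hierarchical matrix is the matrix $\mathcal H$ of the expanded instance. Apply Theorem 13 and Lemma 14, halving the answer and rounding down. ∎

Taking $W=1$ solves Problem 1. Since $|\hat V_n|$ is easily computed cell by cell, the hierarchical perfect matching problem is in RP. In particular, it is not PSPACE-hard unless $\mathrm{PSPACE}=\mathrm{RP}$.

### 5.2 Accessing a maximum matching

A maximum matching may be too large to write down. However, each edge of the expansion has a short *address*: a sequence of calls, followed by an edge of the cell reached.

**Corollary 16.** *Every hierarchical graph has a maximum matching, determined by its specification, in which membership of an edge with a given address can be decided in randomised polynomial time with bounded error.*

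*Proof.* For $U\subseteq T_i$, let $G(i,U)$ be the expansion of cell $i$ with the pins outside $U$ deleted. Call the edges and calls of cell $i$ its *parts*. Every edge of $G(i,U)$ belongs to exactly one part.

An *allocation* gives each remaining vertex of $V_i$ to at most one part, and removes all edges at that vertex that do not belong to this part. Some allocation preserves the matching number: take a maximum matching and give each matched vertex to the part containing its matching edge. Choose the lexicographically first such allocation.

The remaining graph is a vertex-disjoint union of isolated vertices, single edges, and one graph $G(j,U')$ for each call. Take the single edges and continue recursively in the calls. This defines a maximum matching of $G(n,\varnothing)$.

The first optimal allocation can be found one vertex at a time, by computing the matching numbers of polynomially many partially allocated graphs. Theorem 15 applies to each of them. Indeed, to delete a pin from a call, we attach it to a new vertex that has a new pendant neighbour. The resulting matching number exceeds the desired one by exactly one.

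To decide membership, we need only the at most $s$ allocations along the given address. We choose $\varepsilon$ small enough for a union bound over all queries. ∎

### 5.3 Weights in binary

The weight reduction of Gupta and Peng [6] can be carried out on the specification.

**Corollary 17.** *For a hierarchical graph of size $s$ with positive integer weights in binary, and an integer $q\ge4$, the maximum weight of a matching can be approximated within a factor $1-O(1/q)$ in randomised time $q^{O(q)}s^{O(1)}$.*

*Proof.* For $c\in\{0,\dots,q-1\}$, discard the edges with $\lfloor\log_qw_e\rfloor\equiv c\pmod q$. Divide the others into groups, where group $j\in\mathbb Z$ has weights in $[q^{c+jq+1},q^{c+jq+q})$. At most $s$ groups are nonempty.

Round the weights in group $j$ down to multiples of $q^{c+jq}$. This loses at most a fraction $1/q$ of each weight. After rescaling, the weights are integers below $q^q$, so Theorem 15 computes the optimum of each group. Let $\sigma_c$ be the sum of these optima, in the original scale.

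For some $c$, the discarded edges carry at most a fraction $1/q$ of the weight of an optimal matching. Hence $\max_c\sigma_c\ge(1-1/q)^2\,\mathrm{OPT}$.

Conversely, fix $c$ and take an optimal matching in each group. Delete every edge that meets a chosen edge of a higher group. An edge of rounded weight $w$ causes deletions of total weight at most $2w(q^{-1}+q^{-2}+\cdots)=2w/(q-1)$. What remains is a matching, so $\mathrm{OPT}\ge(1-2/(q-1))\,\sigma_c$.

Return $(1-2/(q-1))\max_c\sigma_c$. ∎

### 5.4 Further applications

**Vertex-disjoint paths.** In a hierarchical digraph, mark some non-pin vertices of each cell as sources or sinks. Split each vertex $v$ into adjacent vertices $v^-$ and $v^+$, and replace each arc $uv$ by the edge $u^+v^-$. Attach a pendant vertex to $v^-$ for each source $v$, and to $v^+$ for each sink $v$. All of this can be done cell by cell.

The augmenting paths of the matching $\{v^-v^+\}$ correspond to directed paths from sources to sinks. So the matching number is $|\hat V_n|$ plus the maximum number of vertex-disjoint such paths. Theorem 15 therefore solves maximum flow with unit vertex capacities, in contrast with the general flow problem [15].

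**Packing forests.** Let $q$ be given in unary. Form a matrix with $q$ blocks of rows, each indexed by the vertices, and one column for each edge $e=uv$. In block $j$, this column has $x_{e,j}$ in row $u$ and $-x_{e,j}$ in row $v$.

By Laplace expansion along the blocks, a set of columns is independent exactly when its edges can be partitioned into $q$ forests. This is the standard representation of a matroid union. After padding to a square matrix, it is hierarchical whenever the graph is. So Theorem 13 computes the maximum size of a union of $q$ forests, and decides whether $q$ edge-disjoint spanning trees exist.

## 6 Conclusion

Maximum matching remains tractable on hierarchical graphs, however large the interfaces between cells. The reason is algebraic: the boundary behaviour of a cell has only quadratically many degrees of freedom, and that many of its own variables suffice to express them.

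Two questions remain. The first is whether Problem 1 is in P. Derandomising Theorem 13 in full would derandomise Edmonds' problem, which would imply circuit lower bounds [7]. Matching may be easier, in view of Geelen's deterministic algebraic algorithm [5] and the recent deterministic approximate representations of gammoids [10]. The second question is the exact complexity for weights in binary, where the matrix of Lemma 14 has exponentially large interfaces.
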